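\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Magnetization Jump at the Zero-Field Transition of the Weakly Frustrated XY Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive rigorous low-field bounds on the magnetization $M$ of the frustrated XY model, with no assumption about the state of the vortices. In three dimensions, $-M$ grows as $\ln(1/f)$ for small flux $f$ per plaquette at every temperature below the zero-field ordering transition. The coefficient is bounded above by the helicity modulus and below by an integral of the order parameter, and the two bounds merge as $T\to0$. It follows that the helicity modulus is positive throughout the ordered phase. In two dimensions, the low-field limit of $M$ is discontinuous exactly at the Kosterlitz-Thouless temperature. In both cases $M=O(f)$ once the zero-field correlations decay exponentially. The change in $M$ is not accompanied by any change in the bulk vortex density.
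\end{abstract}
\maketitle

A long-standing question about strongly type-II superconductors is how they lose their diamagnetism when heated in a weak field. Two mechanisms compete: the melting of the flux lattice, and the thermal vortex pairs or loops which drive the transition in zero field. Magnetization steps are observed in both Bi$_2$Sr$_2$CaCu$_2$O$_{8+\delta}$ and YBa$_2$Cu$_3$O$_{7-\delta}$~\cite{expt}, and the frustrated XY model is the standard setting in which the two mechanisms are compared~\cite{early}.

Ryu and Stroud~\cite{ryu} simulated this model at $f=1/24$ and $1/6$ flux quanta per plaquette. They proposed that at low fields the main rise in magnetization belongs to the zero-field transition and not to melting. Later three-dimensional simulations mostly found a single first-order melting transition at fixed $f$, followed by a crossover~\cite{later}. Simulations, however, cannot reach the limit $f\to0$ in which the proposal becomes a sharp statement.

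The analytic results for that limit rest on effective theories. London theory gives $-M\propto\ln(1/f)$ for a dilute array of vortex lines. This has been proved for minimizers of the Ginzburg-Landau energy~\cite{ss}, where there are no thermal fluctuations. In two dimensions, renormalization-group calculations predict a linear response above the Kosterlitz-Thouless temperature $T_{KT}$, and a slowly diverging moment at and below it~\cite{hn,ohs}. We know of no derivation of these singular responses from the XY partition function itself.

In this paper we prove the low-field form of the proposal of Ref.~\cite{ryu}, in two and three dimensions (2D and 3D). The main result is that in 3D the London logarithm survives all thermal fluctuations, however dense the vortex loops, as long as the zero-field system is ordered. The proof uses a zero-field copy of the system as a phase reference. From the two copies we build a field of nearly constant modulus, whose gradient energy bounds the excess internal energy from below.

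We work on the square and simple cubic lattices, with
\[
{\cal H}=-\sum_b\cos(\nabla_b\theta-A_b).
\]
Here $\nabla_b\theta=\theta_y-\theta_x$ for the bond $b=(x,y)$, and the units are $J=k_B=1$, $\beta=1/T$. For any real bond field $A$, let $Z(A)$ be the partition function and
\[
\Phi(A)=-\ln[Z(A)/Z(0)].
\]
In a uniform field, $A$ has circulation $2\pi f$ (mod $2\pi$) around plaquettes normal to $z$, and zero around the others. Let $\phi(f)$ be the thermodynamic limit of $\Phi$ per site. Removing a bond changes $\Phi$ by at most $2\beta$. Hence, by the usual subdivision argument, this limit exists, is the same for free and periodic boundaries, and is continuous in $f$. We define
\begin{equation}
M(f,T)=-T\phi(f)/f .
\end{equation}
This is the thermodynamic magnetization averaged over fields between $0$ and $f$. It remains well defined if the free energy has cusps at commensurate fields.

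Ref.~\cite{ryu} used the vortex density instead, but in the bulk that quantity cannot change. The vorticity $n_p$ is defined by equating $2\pi(n_p-f)$ to the sum around $p$ of the angles $\nabla_b\theta-A_b$, each reduced to $(-\pi,\pi]$. Interior bonds cancel in any planar region ${\cal C}$, so every configuration obeys
\begin{equation}
\Big|\sum_{p\in{\cal C}}n_p-f|{\cal C}|\Big|\le\tfrac12|\partial{\cal C}|. \label{stokes}
\end{equation}
This holds for any boundary conditions, and on the triangular grid as well. The estimator of Ref.~\cite{ryu} is the mean inverse Voronoi area of the vortices. It exceeds the inverse mean area whenever the cells are unequal, and so it can rise at fixed density.

Our results involve three zero-field quantities. The first is the temperature $T_+$ above which $G(x,y)=\langle\cos(\theta_x-\theta_y)\rangle$ decays exponentially. In 2D, $T_+=T_{KT}$ by definition. The second is the 3D order parameter $m(\beta)=\langle\cos\theta_x\rangle$, in the infinite-volume state with aligned boundary spins. Its onset defines $T_{XY}\le T_+$. The third is the helicity modulus $\Upsilon$. The Hessian of $\Phi$ at $A=0$ is
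\begin{equation}
K_{bb'}=\beta\langle\cos\nabla_b\theta\rangle\delta_{bb'}-\beta^2\langle\sin\nabla_b\theta\,\sin\nabla_{b'}\theta\rangle .
\end{equation}
On a periodic sample of side $L$, let $\beta\Upsilon_L({\bf q})$ be its diagonal element in the normalized transverse wave whose wave vector ${\bf q}$ and polarization lie in the $xy$ plane. Then $\Upsilon=\limsup_{{\bf q}\to0}\limsup_{L\to\infty}\Upsilon_L({\bf q})\le1$.

We shall prove three statements. In 2D and 3D, for every $T>T_+$, there is a finite $\chi(T)$ such that
\begin{equation}
0\le-M\le\chi(T)f . \label{high}
\end{equation}
In 2D there are constants $c_*,f_*>0$ such that
\begin{equation}
-M\ge c_*T\qquad\text{for all }T\le T_{KT},\quad 0<f<f_* . \label{two}
\end{equation}
In 3D, for every $T<T_{XY}$,
\begin{equation}
\frac{\pi T}{2}\int_0^{1/T}\!m(\beta)^4\,d\beta\;\le\;\liminf_{f\to0}\frac{-M}{\ln(1/f)}\;\le\;\limsup_{f\to0}\frac{-M}{\ln(1/f)}\;\le\;\frac{\pi}{2}\Upsilon(T). \label{three}
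\end{equation}

We begin with some consequences of Ginibre's duplication of variables~\cite{ginibre}. They hold on any finite graph, also with bond-dependent couplings $\beta_b\ge0$. Take independent copies $\theta$ and $\theta'$ in the fields $a+a'$ and $a-a'$. The substitution $\theta=u+v$, $\theta'=u-v$ preserves the uniform measure on angles, and turns the joint Boltzmann weight into
\begin{equation}
\prod_b e^{2\beta_b\cos(\nabla_bu-a_b)\cos(\nabla_bv-a'_b)}=\sum_\nu Y_\nu(u,a)Y_\nu(v,a'). \label{dup}
\end{equation}
The real functions $Y_\nu$ come from expanding the exponentials. Integrating and applying the Schwarz inequality gives $[Z(a+a')Z(a-a')]^2\le Z(2a)Z(2a')Z(0)^2$, that is,
\begin{equation}
\Phi(A+A')+\Phi(A-A')\le2\Phi(A)+2\Phi(A'). \label{para}
\end{equation}
This is the XY form of an inequality of Regev and Stephens-Davidowitz~\cite{rsd}. With $A'=A$ it gives $\Phi(A)\le4^n\Phi(A/2^n)$, and hence
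\begin{equation}
\Phi(A)\le\tfrac12A\cdot KA . \label{quad}
\end{equation}

From now on we take $a=a'=A/2$, so that $\theta$ is in the field $A$ and $\theta'$ is in zero field. By Eq.~(\ref{dup}), $u$ and $v$ have the same distribution, and $(F,H)=\langle F(u)H(v)^*\rangle$ is a positive semidefinite form. For an integer bond field $k$, put
\[
c(k)=\langle\cos k\cdot(\nabla\theta-A)\rangle,\qquad c_0(k)=\langle\cos k\cdot\nabla\theta'\rangle,\qquad \delta(k)=c_0(k)-c(k).
\]
For $S_k(u)=\sin k\cdot(\nabla u-A/2)$, the addition formulas and the symmetry $\theta'\to-\theta'$ give
\[
(S_k,S_k)=\tfrac12\delta(k),\qquad (S_{k+l},S_{k-l})=\tfrac12[c_0(l)\delta(k)-c_0(k)\delta(l)].
\]
Thus $\delta(k)\ge0$, as found in Ref.~\cite{mmp}. Since $\partial\Phi/\partial\beta_b=\delta(b)$, the function $\Phi$ is nonnegative and nondecreasing in each coupling. In particular $M\le0$, and $0\le K\le\beta$ as a matrix. The Schwarz inequality also yields
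\begin{align}
|c_0(l)\delta(k)-c_0(k)\delta(l)|^2&\le\delta(k+l)\,\delta(k-l), \label{chain}\\
c_0(k)^2c_0(l)^2&\le c_0(k+l)\,c_0(k-l)\le c_0(k+l). \label{prod}
\end{align}
For the second line, use $F=e^{i(k+l)\cdot\nabla u}$ and $H=e^{-i(k-l)\cdot\nabla u}$ at $A=0$.

To prove Eq.~(\ref{high}), take a box with free boundaries, and let $r_1,r_2$ be the in-plane coordinates of a bond midpoint. The field has two Landau gauges: $A=2\pi fr_1$ on bonds along axis 2, and $A'=-2\pi fr_2$ on bonds along axis 1. By gauge invariance $K$ annihilates gradients. These include $A-A'$, any function of $r_1$ on the 1-bonds, and any function of $r_2$ on the 2-bonds. Therefore
\begin{equation}
A\cdot KA=A'\cdot KA=(2\pi f)^2\sum_{b\parallel1,\;b'\parallel2}K_{bb'}\,[r_1(b)-r_1(b')]\,[r_2(b)-r_2(b')]. \label{moment}
\end{equation}
Given all the $\cos\theta_x$, the signs of the $\sin\theta_x$ form an Ising ferromagnet, whose pair correlations are nonnegative. Expanding the two sines in $K_{bb'}$, we find for $b\ne b'$ that
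\[
|K_{bb'}|\le\beta^2\sum_{x\in b,\,x'\in b'}\langle\sin\theta_x\sin\theta_{x'}\rangle\le\tfrac12\beta^2\sum_{x\in b,\,x'\in b'}G(x,x').
\]
The last step uses Ginibre's monotonicity in the volume. For $T>T_+$ the sum in Eq.~(\ref{moment}) is thus at most a constant times the volume, and Eq.~(\ref{quad}) gives Eq.~(\ref{high}).

We now treat the low-temperature phase, first in 2D. Since $\phi$ is nondecreasing in $\beta$, it suffices to prove Eq.~(\ref{two}) at $T_{KT}$. In a free box of $2n\times2n$ sites, Fourier expansion of the bond weights gives
\[
e^{-\Phi}=\langle\cos2\pi fW\rangle_h,\qquad W=\sum_ph_p .
\]
The integer heights $h_p$ live on plaquettes, vanish outside the box, and have Bessel weights $\prod I_{h_p-h_{p'}}(\beta)$. We use three known facts about them.
\begin{enumerate}
\item Their covariances are nonnegative~\cite{lammers2}.
\item They are delocalized for all $T\le T_{KT}$, including $T_{KT}$~\cite{lammers2,vel}.
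\item If they are delocalized and $n\ge8000$, their average over the central square of half-side $n'\le n/8$ has variance at least $c\ln(n/n')$, with $c>0$ universal~\cite{lammers1}.
\end{enumerate}
Together these give $\langle W^2\rangle_h\ge c_1n^4$ for large $n$.

Next, $|Z(ia)|\le Z(0)\exp[\beta\sum_b(\cosh a_b-1)]$ for real $a$, as in Ref.~\cite{mcs}. Choose $a$ in the Landau gauge with circulation $n^{-2}$ per plaquette, so that $|a_b|\le2/n$. Then $\langle e^{\pm W/n^2}\rangle_h$ is bounded, and $\langle W^4\rangle_h\le c_2n^8$. With $\lambda=2\pi fn^2$,
\[
e^{-\Phi}\le1-c_1\lambda^2/2+c_2\lambda^4/24 .
\]
For small $f$, choose $n$ so that $\lambda^2$ lies between $3c_1/c_2$ and $6c_1/c_2$. Then $\Phi\ge3c_1^2/4c_2$. Cutting the plane into such boxes can only lower $\Phi$, and each box has $4n^2=2\lambda/\pi f$ sites. Hence $\phi\ge c_*f$, which is Eq.~(\ref{two}).

In 3D, the upper bound in Eq.~(\ref{three}) comes from a trial vortex lattice. By continuity, both bounds need only be proved for rational $f$. Put $n=\lceil f^{-1/2}\rceil$, $f_0=n^{-2}$ and $g=f-f_0=O(f^{3/2})$. Take a periodic sample with $L/n^2$ and $gL$ integers.

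Let $a$ be the $z$-independent, in-plane, transverse field with circulation $2\pi(f_0-1)$ on a square array of plaquettes of spacing $n$, and $2\pi f_0$ on the rest. At each nonzero reciprocal vector ${\bf q}$ of the array, its squared amplitude per site is
\[
(2\pi f_0)^2/(4-2\cos q_1-2\cos q_2).
\]
These sum to $\pi f_0\ln(1/f_0)+O(f_0)$, and those outside any fixed neighborhood of ${\bf q}=0$ contribute $O(f_0)$. So $a\cdot Ka\le[\pi\beta\Upsilon+o(1)]f\ln(1/f)$ per site.

The remaining flux $g$ is carried by a field $a'$. At the site $(x_1,x_2,x_3)$, set $a'=2\pi g\,(x_1\bmod n^2)$ on the 2-bond. On the 1-bonds that end at $x_1\equiv0$ (mod $n^2$), set $a'=-2\pi gn^2x_2$, reduced to $(-\pi,\pi]$. Per site, $a'\cdot Ka'\le\beta[(2\pi gn^2)^2+\pi^2/n^2]=O(f)$. Equation~(\ref{quad}) for $a+a'$, with the triangle inequality for the form $K$, gives the upper bound.

The lower bound is the heart of the matter, because nothing is known in advance about where the vortices are. Take a periodic sample with $L$ even and $fL$ an integer, in the Landau gauge. Gauge-invariant averages are then translation invariant. The excess internal energy per site is
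\[
\epsilon=L^{-3}\,\partial\Phi/\partial\beta=L^{-3}\sum_b\delta(b),
\]
and $0\le\delta(b)\le\epsilon$ for every bond. We claim that
\begin{equation}
\liminf_{f\to0}\,\liminf_{L\to\infty}\frac{\epsilon}{f\ln(1/f)}\ge\frac\pi2m^4 \label{energy}
\end{equation}
whenever $m>0$ and the zero-field free energy is differentiable in $\beta$. Differentiability fails for at most countably many $\beta$. Integrating over $\beta$ and using Fatou's lemma twice then gives the lower bound in Eq.~(\ref{three}).

Fix such a $\beta$ and a small $s>0$. We always let $L\to\infty$ first, along a subsequence on which $\epsilon$ tends to its lower limit and all local averages converge. Constants $C$ may depend on $\beta$, on $s$ and on the orders of moments, but not on $f$. We may assume $\epsilon\le2f\ln(1/f)$, since otherwise there is nothing to prove. Write $\sigma=e^{i\theta}$, $\sigma'=e^{i\theta'}$ and $\|X\|_p=\langle|X|^p\rangle^{1/p}$.

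Two theorems about the zero-field copy are needed. Gaussian domination~\cite{fss} states that $\langle\exp{\rm Re}\sum_bh_b\nabla_b\sigma'\rangle\le\exp(\sum_b|h_b|^2/2\beta)$ for any complex bond field $h$. Hence, for every finite $p$,
\begin{equation}
\Big\|\sum_bh_b\nabla_b\sigma'\Big\|_p\le C\Big(\sum_b|h_b|^2\Big)^{1/2}. \label{gauss}
\end{equation}
Also, at our $\beta$ the ergodic translation-invariant Gibbs states are the global rotations of the state with aligned boundary spins~\cite{fp}. In that state $\langle\cos\theta'_x\cos\theta'_y\rangle\ge m^2$ by Ginibre's inequality, and $\langle\sin\theta'_x\sin\theta'_y\rangle\ge0$. Thus $c_0(k)\ge m^2$ in the limit $L\to\infty$ when $k$ is a path, that is, the unit flow along a walk. By Eq.~(\ref{prod}), $c_0(k)\ge\kappa_n>0$ for every sum of at most $n$ paths, whatever their lengths.

The proof of Eq.~(\ref{energy}) has four steps. In the first, we build a field whose gradient energy is at most $2\epsilon$. Let $D_b\psi=e^{-iA_b}\psi_y-\psi_x$, and consider $w=\sigma\sigma'=e^{2iu}$. Its covariant gradient splits as $Dw=X+N$, where
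\begin{align*}
X_b&=e^{-iA_b}\sigma_y\sigma'_x-\sigma_x\sigma'_y=2i\,e^{i(u_x+u_y-A_b/2)}S_b(v),\\
N_b&=(e^{-iA_b}\sigma_y+\sigma_x)\,\nabla_b\sigma' .
\end{align*}
Let a bar denote the conditional average over $v$ at fixed $u$. Since $w$ depends only on $u$, we also have $Dw=\bar X+\bar N$. The real function $F(u)=\overline{S_b(v)}$ satisfies
\[
\langle F^2\rangle=(F,S_b)\le(F,F)^{1/2}(S_b,S_b)^{1/2}\le\langle F^2\rangle^{1/2}[\delta(b)/2]^{1/2}.
\]
Therefore $\langle|\bar X_b|^2\rangle=4\langle F^2\rangle\le2\delta(b)$.

The magnetic Laplacian $\Delta=D^\dagger D$ has a positive lower bound independent of $L$, because the quadratic form of each frustrated plaquette is positive definite. Define
\[
\psi=e^{-t\Delta}\Delta^{-1}D^\dagger\bar X,\qquad t=f^{-s}.
\]
Since $D\Delta^{-1/2}$ is an isometry, the map $\bar X\mapsto D\psi$ is a contraction, and
\begin{equation}
L^{-3}\sum_b\langle|D_b\psi|^2\rangle\le2\epsilon . \label{grad}
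\end{equation}

In the second step, we compare $\psi$ with a block spin. Let $\Delta_0$ be the ordinary lattice Laplacian and $P_t=e^{-t\Delta_0}$. Put
\[
\Psi=e^{-t\Delta}\sigma,\qquad\Psi'=P_t\sigma',\qquad\mu=L^{-3}\sum_x\sigma'_x .
\]
The kernel of $e^{-t\Delta}$ is an average of phase factors over continuous-time random walks, so its modulus is at most $P_t(x,y)$. On the infinite cubic lattice,
\[
\Gamma(t)=\int_{2t}^\infty P_\tau(x,x)\,d\tau\le Ct^{-1/2}.
\]

From $w=\Delta^{-1}D^\dagger Dw$ we get $(e^{-t\Delta}w-\psi)_x=\sum_bh_b\bar N_b$, with nonrandom coefficients obeying
\[
\sum_b|h_b|^2=\int_{2t}^\infty(e^{-\tau\Delta})_{xx}\,d\tau .
\]
As $L\to\infty$ this is at most $\Gamma(t)$; the lower bound on $\Delta$ justifies taking the limit under the integral. Conditional averaging does not increase $\|\cdot\|_p$, and $\sigma$ is independent of $\sigma'$. So Eq.~(\ref{gauss}), applied at fixed $\sigma$, gives $\|(e^{-t\Delta}w-\psi)_x\|_p\le Ct^{-1/4}$.

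Similarly, $(e^{-t\Delta}w-\mu\Psi)_x=\sum_yg_y(\sigma'_y-\mu)$, where $g_y=(e^{-t\Delta})_{xy}\sigma_y$ and $|g_y|\le P_t(x,y)$. This equals $\sum_bh_b\nabla_b\sigma'$ with $h=\nabla\Delta_0^{-1}g$, the zero mode being omitted. In 3D the periodic Green function is uniformly bounded and converges pointwise to the positive Green function of the infinite lattice. Hence $\sum_b|h_b|^2=g^*\cdot\Delta_0^{-1}g$ is again at most $\Gamma(t)$ in the limit, uniformly in $\sigma$. The same argument applies with $g_y=P_t(x,y)$. We conclude that, for any $t\ge1$,
\begin{equation}
\|\psi_x-\mu\Psi_x\|_p+\|\Psi'_x-\mu\|_p\le Ct^{-1/4}. \label{noise}
\end{equation}
In the limiting state $|\Psi'_x|\to m$ as $t\to\infty$, by the mean ergodic theorem. Equation~(\ref{noise}) therefore also shows that $|\mu|\to m$ in probability as $L\to\infty$.

In the third step, we show that $|\psi|$ is very rarely much below $m^2$. Let $\delta_n(\ell)$ be the supremum of $\delta(k)$ over sums of at most $n$ paths of total length at most $\ell$. Build such a sum one bond at a time. For consecutive stages $l$ and $k$, the difference $k-l$ is one bond. The sum $k+l$ consists of at most $2n$ paths of total length at most $2\ell$. By Eq.~(\ref{chain}), the ratio $\delta/c_0$ changes by at most $\kappa_n^{-2}[\epsilon\,\delta_{2n}(2\ell)]^{1/2}$ at each stage. Thus
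\[
\delta_n(\ell)\le\kappa_n^{-2}\,\ell\,[\epsilon\,\delta_{2n}(2\ell)]^{1/2}.
\]
Iterating this $i$ times from the trivial bound $\delta\le2$ gives $\delta_n(\ell)\le C(\ell^2\epsilon)^{1-2^{-i}}$. Choosing $2^{-i}\le s$ and using $\delta\le2$ again,
\begin{equation}
\delta_n(\ell)\le C(\ell^2\epsilon)^{1-s}. \label{boot}
\end{equation}

By the random walk representation, $\langle|\Psi'_x|^{2i}\rangle-\langle|\Psi_x|^{2i}\rangle$ is the mean of
\[
\delta(\omega_1+\dots+\omega_i-\omega_{i+1}-\dots-\omega_{2i})
\]
over $2i$ independent walks $\omega$ of duration $t$ starting at $x$. Their lengths are Poisson variables of mean $6t$, so this mean is at most $Ct^2\epsilon^{1-s}$. Expanding by the binomial theorem and using Eq.~(\ref{noise}),
\[
\langle(|\Psi_x|^2-m^2)^{2n}\rangle\le\langle(|\Psi'_x|^2-m^2)^{2n}\rangle+Ct^2\epsilon^{1-s}\le C(t^{-n/2}+t^2\epsilon^{1-s}).
\]
For $t=f^{-s}$ and $n\ge2/s$, the right side is at most $Cf^{1-4s}$.

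Now if $|\psi_x|<(1-s)m^2$, then either $|\psi_x-\mu\Psi_x|>sm^2/3$, or one of $|\mu|$ and $|\Psi_x|$ is below $(1-s/3)m$. Markov's inequality, with $p=4n$ in Eq.~(\ref{noise}), gives
\begin{equation}
{\rm Prob}\,[\,|\psi_x|<(1-s)m^2\,]\le Cf^{1-4s}. \label{rare}
\end{equation}

In the fourth step, we extract the logarithm by the disc-growing method of Sandier and Jerrard~\cite{balls}. On each in-plane bond, let $j_b\in(-\pi,\pi]$ be the argument of $e^{-iA_b}\psi_y\psi_x^*$, assigning the phase $0$ to any zero of $\psi$. The circulation of $j$ around a plaquette is $2\pi(\nu_p-f)$, with $\nu_p$ an integer. Call a plaquette \emph{good} if $|\psi|\ge(1-s)m^2$ at its corners and $|j_b|\le s$ on its sides, and \emph{bad} otherwise. A good plaquette has $\nu_p=0$, and on its sides
\begin{equation}
|D_b\psi|^2\ge4|\psi_x\psi_y|\sin^2(j_b/2)\ge(1-s)^3m^4j_b^2 . \label{good}
\end{equation}
The first inequality here holds on every bond. With Eqs.~(\ref{grad}) and (\ref{rare}), it shows that the mean fraction of bad plaquettes is at most $C(f^{1-4s}+\epsilon)\le Cf^{1-4s}$.

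Extend $j$ into each plaquette by interpolating each component linearly between the two sides parallel to it. Tangential components are then continuous, so Stokes' theorem applies, with curl $2\pi(\nu_p-f)$. Also $\int_p|j|^2\le\frac12\sum_{b\in\partial p}j_b^2$.

Place a square $Q$ of side $R=\lceil f^{-1/2}\ln(1/f)\rceil$ at a uniformly random lattice position in a random layer. By Markov's inequality, with probability tending to $1$ as $f\to0$ it contains at most $f^{-5s}$ bad plaquettes. Let $E$ be the integral of $|j|^2$ over its good plaquettes. We claim that in this event, for small $f$,
\begin{equation}
E\ge(1-16s)\,\pi fR^2\ln(1/f). \label{cell}
\end{equation}
We may assume $E\le\pi fR^2\ln(1/f)$, which is $O(\ln^3(1/f))$.

Cover each bad plaquette of $Q$ by a concentric disc of unit radius. Whenever two discs meet, replace them by a disc that contains both and whose radius is the sum of theirs. Between mergers, dilate all discs about their centers at the rate $d\rho/d\tau=\rho$. Stop at $\tau_*=(\frac12-6s)\ln(1/f)$, when the radii sum to at most $f^{-1/2+s}=o(R)$. The annuli swept out during dilation are disjoint and avoid the bad plaquettes of $Q$.

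Consider the square contours concentric with $Q$, of side between $(1-s)R$ and $R$. Those that miss all the final discs have side lengths filling a set of measure at least $sR/2$. One of them therefore has $\oint|j|^2\le4E/sR$. Its circulation is at most $4(E/s)^{1/2}=o(fR^2)$ in modulus. By Stokes' theorem it encloses a total vorticity $\nu\ge(1-3s)fR^2$.

At every $\tau$, this vorticity lies in the discs inside the contour. A disc of radius $\rho$ and vorticity $d\ne0$ has circulation $2\pi(d-\pi f\rho^2)$, where $f\rho^2\le f^{2s}$. On its boundary, by the Schwarz inequality and $d^2\ge|d|$,
\[
\oint|j|^2\ge2\pi|d|\,(1-\pi f^{2s})^2/\rho .
\]
Summing over these discs and integrating over $d\rho=\rho\,d\tau$ gives $E\ge2\pi\nu(1-\pi f^{2s})^2\tau_*$. This proves Eq.~(\ref{cell}).

Each in-plane bond borders two plaquettes of its layer. Averaging over the spins and over the position of $Q$, and using Eqs.~(\ref{grad}), (\ref{good}) and (\ref{cell}), we obtain
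\[
2\epsilon\ge(1-s)^3m^4\langle E\rangle/R^2\ge[(1-s)^3(1-16s)-o(1)]\,\pi m^4f\ln(1/f).
\]
Letting $f\to0$ and then $s\to0$ proves Eq.~(\ref{energy}), and with it Eq.~(\ref{three}).

Finally, we note three consequences. First, comparing the two ends of Eq.~(\ref{three}) gives a purely zero-field inequality,
\begin{equation}
\Upsilon(T)\ge T\int_0^{1/T}m(\beta)^4\,d\beta>0\qquad(T<T_{XY}).
\end{equation}
Long-range order thus implies phase stiffness all the way up to $T_{XY}$. To our knowledge this inequality is new. It is a continuous-symmetry counterpart of the Lebowitz-Pfister bound on the Ising surface tension~\cite{lp}, from which we borrowed the idea of differentiating in $\beta$.

Second, the infrared bound $m^2\ge1-0.51\,T$~\cite{fss} shows that both ends of Eq.~(\ref{three}) equal $\frac\pi2[1-O(T\ln(1/T))]$. The constant $\pi/2$ therefore cannot be improved on either side.

Third, taking $A'$ in Eq.~(\ref{para}) to be an infinitesimal uniform twist along $z$ gives $\gamma_{zz}(f,T)\le\gamma_{zz}(0,T)$ for the longitudinal helicity modulus of any periodic sample. The temperature $T_\ell$ of Ref.~\cite{ryu}, at which $\gamma_{zz}$ vanishes, can never exceed its zero-field value.

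Several questions remain open. We expect the upper bound in Eq.~(\ref{three}) to be the exact coefficient, but have not proved it. The equality $T_+=T_{XY}$ in 3D is generally accepted, but we know of no proof, and none of our bounds uses it. In 2D, Eq.~(\ref{two}) does not capture the slow divergence predicted in Ref.~\cite{ohs}. We have treated square and cubic lattices, not the triangular ones of Ref.~\cite{ryu}, and we do not address the number or order of the transitions at fixed $f$.

In conclusion, the low-field magnetization of the frustrated XY model is controlled by the zero-field transition, whether or not the flux lattice has melted. In 3D, $-M$ diverges as $\ln(1/f)$ throughout the ordered phase, and vanishes with $f$ in the phase with exponentially decaying correlations. In 2D, its low-field limit drops from at least $c_*T_{KT}$ to zero exactly at $T_{KT}$. By Eq.~(\ref{stokes}), both changes take place at fixed bulk vortex density.

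\end{document}
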